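\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thrm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\IA}{\mathrm{IA}}

\begin{document}
\title[The abelianized Magnus kernel]
{A short proof that the abelianized kernel of the Magnus representation has infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using two triangular $3\times 3$ matrices, we give a short proof, uniform in the rank $n\geq 2$, of Satoh's theorem that the kernel of the Magnus representation of $\IA_n$ has infinitely generated abelianization.
\end{abstract}
\maketitle

\section{Introduction}\label{S-Int}

Let $n\geq 2$, and let $F_n$ be the free group on $x_1,\ldots,x_n$. Write $F_n'$ and $F_n''$ for its first and second derived subgroups, and put $H=F_n/F_n'$. The automorphisms of $F_n$ which induce the identity on $H$ form the IA-automorphism group $\IA_n$. Abelianized Fox derivatives define the Magnus representation
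\[ r_M:\IA_n\rightarrow \mathrm{GL}(n,\Z[H]), \]
whose kernel we denote by $\K_n$. By classical work of Magnus \cite{Mag} and Bachmuth \cite{Bac}, $\K_n$ consists of the automorphisms which induce the identity on $F_n/F_n''$.

Suzuki \cite{Suz} found non-trivial elements of $\K_{2g}$ in the Torelli group of a surface of genus $g\geq 2$ with one boundary component. Church and Farb \cite{ChF} then proved that the intersection of these two groups has abelianization of infinite rank. For the whole kernel, Satoh \cite{Sat} proved that $\K_n^{\ab}$ has infinite rank for every $n\geq 2$.

The purpose of this paper is to give a short proof of Satoh's theorem, in the following explicit form.

\begin{thrm}[$=$ Theorem \ref{T-main}]
Let $n\geq 2$. The conjugations by the elements
\[ [[x_1,x_2],[x_1^m,x_2]], \qquad m\geq 2, \]
belong to $\K_n$ and are linearly independent in $\K_n^{\ab}$. In particular, $\K_n^{\ab}$ has infinite rank and is not finitely generated.
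\end{thrm}

We know of two earlier approaches. For $n\geq 3$, Satoh restricts automorphisms to a sequence of finite index subgroups $W_{n,d}$ of $F_n$, rewrites them in Reidemeister--Schreier bases, and uses the known abelianization of the IA-automorphism group of $W_{n,d}$. For $n=2$ he argues separately, starting from Nielsen's theorem that $\IA_2$ consists of inner automorphisms. Church and Farb use the first Johnson homomorphism of the commutator subgroup, and check linear independence in the exterior square of its abelianization by Fox calculus. As reported in \cite{Sat}, Church observed that their method also applies to $\K_n$. Their homomorphism vanishes on $\K_2$, however, so this case again needs its own argument.

Our proof treats all $n\geq 2$ at once. We send $x_1$ and $x_2$ to two triangular $3\times 3$ matrices, and attach to $\sigma\in\K_n$ the upper right entry of the image of $x_1^{\sigma}x_1^{-1}$. This entry is additive in $\sigma$, and its values on the conjugations above are polynomials of distinct degrees. We need no basis of a subgroup of $F_n$, no description of a lower central quotient, and no structure theorem for $\IA_n$.

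Several ingredients are borrowed. The words $[[x_1,x_2],[x_1^m,x_2]]$ appear, up to renaming the generators, in \cite{Sat}, where a third generator is multiplied by them. The additivity argument is that of Johnson \cite{Joh}, as adapted to the commutator subgroup in \cite{ChF}. We evaluate at an element outside that subgroup; cocycles of this kind are part of the generalized Johnson homomorphisms of Habiro and Massuyeau \cite{HaM}. Triangular $3\times 3$ matrices were used to produce large abelian quotients of $F_n''$ by P.~Hall \cite{Hal} and C.~K.~Gupta \cite{Gup}. What is added here is the observation that one such representation detects infinitely many independent inner automorphisms in $\K_n^{\ab}$.

Section \ref{S-Pre} fixes notation and recalls the description of $\K_n$. The homomorphism is constructed in Section \ref{S-Hom} and evaluated in Section \ref{S-Low}, which finishes the proof. Section \ref{S-Det} compares the classes detected here with those detected in \cite{ChF} and \cite{Sat}.

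\tableofcontents

\section{Preliminaries}\label{S-Pre}

This section contains only standard material.

\subsection{Notation and conventions}

Let $G$ be a group.
\begin{itemize}
\item We put $[g,h]=ghg^{-1}h^{-1}$ and $G^{\ab}=G/[G,G]$.
\item Automorphisms are written as exponents, so that $g^{\sigma\tau}=(g^{\sigma})^{\tau}$.
\item For $w\in G$, the conjugation $g\mapsto wgw^{-1}$ is denoted by $\iota_w$. These automorphisms form the group $\mathrm{Inn}\,G$.
\item Linear independence is always understood over $\Z$.
\end{itemize}

\subsection{Magnus representation}

The abelianized Fox derivatives $\partial_j:F_n\rightarrow\Z[H]$ are determined by
\[ \partial_j(x_i)=\delta_{ij}, \qquad \partial_j(gh)=\partial_j(g)+\bar g\,\partial_j(h), \]
where $\bar g$ is the class of $g$ in $H$. For $\sigma\in\IA_n$, the matrix $r_M(\sigma)$ has $(i,j)$-entry $\partial_j(x_i^{\sigma})$. The only fact about $r_M$ that we use is the description of its kernel \cite{Mag,Bac}:
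\begin{equation}\label{eq-ker}
 \K_n=\{\sigma\in\mathrm{Aut}\,F_n \mid g^{\sigma}g^{-1}\in F_n'' \text{ for all } g\in F_n\}.
\end{equation}

For completeness, here is the usual proof. The Cayley graph of $H$ with respect to $x_1,\ldots,x_n$ has fundamental group $F_n'$, and the loop traced by $u\in F_n'$ has cellular $1$-chain $(\partial_1(u),\ldots,\partial_n(u))$. The first homology of a graph embeds in its group of $1$-chains, so this chain vanishes exactly when $u\in F_n''$. Given $\sigma\in\IA_n$, write $x_i^{\sigma}=v_ix_i$ with $v_i\in F_n'$. Then $\partial_j(x_i^{\sigma})=\partial_j(v_i)+\delta_{ij}$. Hence $r_M(\sigma)$ is the identity exactly when every $v_i$ lies in $F_n''$, which is (\ref{eq-ker}).

\section{Homomorphisms from $\K_n$ to a ring of Laurent polynomials}\label{S-Hom}

In this section we map $\K_n$ to the additive group of $R=\Z[s^{\pm1},t^{\pm1}]$.

\subsection{A triangular representation of $F_n$}

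For $a,b,c\in R$, set
\[ U(a,b,c)=\begin{pmatrix}1&a&c\\0&1&b\\0&0&1\end{pmatrix}, \qquad
   D=\begin{pmatrix}s&0&0\\0&1&0\\0&0&t^{-1}\end{pmatrix}. \]
Matrix multiplication gives
\begin{align}
 U(a,b,c)\,U(a',b',c')&=U(a+a',\,b+b',\,c+c'+ab'), \label{eq-prod}\\
 D\,U(a,b,c)\,D^{-1}&=U(sa,\,tb,\,stc). \label{eq-conj}
\end{align}
Define a homomorphism $\varphi:F_n\rightarrow\mathrm{GL}(3,R)$ by
\[ \varphi(x_1)=D,\qquad \varphi(x_2)=U(1,1,0),\qquad \varphi(x_i)=I \quad (i\geq 3). \]
A commutator of upper triangular matrices has ones on the diagonal, so we may write
\[ \varphi(u)=U(a(u),b(u),c(u)), \qquad u\in F_n'. \]
By (\ref{eq-prod}), the maps $a,b:F_n'\rightarrow R$ are homomorphisms, and thus vanish on $F_n''$. By (\ref{eq-prod}) again, $c$ restricts to a homomorphism $F_n''\rightarrow R$, and comparing $\varphi(uv)$ with $\varphi(vu)$ gives
\begin{equation}\label{eq-det}
 c([u,v])=a(u)b(v)-a(v)b(u), \qquad u,v\in F_n'.
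\end{equation}

\subsection{Action of $\K_n$ on the upper right entry}

\begin{lem}\label{L-hom}
For each $g\in F_n$, the map
\[ \Phi_g:\K_n\rightarrow R, \qquad \Phi_g(\sigma)=c(g^{\sigma}g^{-1}), \]
is a homomorphism.
\end{lem}

\begin{proof}
Let $\sigma,\tau\in\K_n$. Since $a$ and $b$ vanish on $F_n''$, (\ref{eq-ker}) gives $a(u^{\tau})=a(u)$ and $b(u^{\tau})=b(u)$ for all $u\in F_n'$. By (\ref{eq-det}), the equality $c(w^{\tau})=c(w)$ holds whenever $w=[u,v]$ with $u,v\in F_n'$. These commutators generate $F_n''$, so it holds for all $w\in F_n''$. Now apply $c$ to
\[ g^{\sigma\tau}g^{-1}=(g^{\sigma}g^{-1})^{\tau}\cdot(g^{\tau}g^{-1}). \]
Both factors lie in $F_n''$, and we get $\Phi_g(\sigma\tau)=\Phi_g(\sigma)+\Phi_g(\tau)$.
\end{proof}

\section{Linearly independent elements of $\K_n^{\ab}$}\label{S-Low}

We now evaluate $\Phi_{x_1}$ on inner automorphisms. Put
\[ u_m=[x_1^m,x_2]\in F_n', \qquad w_m=[u_1,u_m]\in F_n''. \]

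\begin{thm}\label{T-main}
Let $n\geq 2$. The automorphisms $\iota_{w_m}$, $m\geq 2$, belong to $\K_n$ and are linearly independent in $\K_n^{\ab}$. In particular, $\K_n^{\ab}$ has infinite rank and is not finitely generated.
\end{thm}

\begin{proof}
If $w\in F_n''$, then $\iota_w\in\K_n$ by (\ref{eq-ker}), and (\ref{eq-conj}) gives
\[ \Phi_{x_1}(\iota_w)=c(w\cdot x_1w^{-1}x_1^{-1})=(1-st)\,c(w). \]
It also gives $\varphi(u_m)=U(s^m,t^m,0)\,U(1,1,0)^{-1}$, so that $a(u_m)=s^m-1$ and $b(u_m)=t^m-1$. Hence, by (\ref{eq-det}),
\begin{equation}\label{eq-val}
 c(w_m)=(s-1)(t^m-1)-(s^m-1)(t-1).
\end{equation}
For $m\geq 2$ this polynomial has degree exactly $m$ in $t$, so $\Phi_{x_1}(\iota_{w_m})$ has degree exactly $m+1$ in $t$. Non-zero polynomials of distinct degrees are linearly independent. Since $\Phi_{x_1}$ factors through $\K_n^{\ab}$ by Lemma \ref{L-hom}, the theorem follows.
\end{proof}

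The image of $\Phi_{x_1}$ is a subgroup of the free abelian group $R$, and hence is itself free abelian. This gives the following.

\begin{cor}
For $n\geq 2$, the group $\K_n$ maps onto a free abelian group of countably infinite rank. In particular, it has no finite generating set.
\end{cor}

\section{On the detection of inner and outer classes}\label{S-Det}

This section records two consequences which relate our proof to the earlier ones. Neither is needed for Theorem \ref{T-main}.

Let $W$ be a subgroup of $F_n$ containing $F_n'$, and let $\IA(W)$ be the group of automorphisms of $W$ acting trivially on $W^{\ab}$. Since $F_n''\subset[W,W]$, restriction to $W$ induces a homomorphism
\[ \pi_W:\K_n^{\ab}\rightarrow\IA(W)^{\ab}. \]
The maps used in \cite{Sat} are the $\pi_W$ with $W=W_{n,d}$, and the homomorphism of \cite{ChF} factors through $\pi_W$ with $W=F_n'$. For $n\geq 4$, Satoh \cite[Section 5]{Sat} exhibited an inner automorphism whose class in $\K_n^{\ab}$ is non-zero but is killed by all of his maps. His vanishing argument, combined with Theorem \ref{T-main}, yields more.

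\begin{pro}
For $n\geq 2$, the intersection of the kernels of all the maps $\pi_W$ has infinite rank.
\end{pro}

\begin{proof}
Since $w_m\in[W,W]$, the restriction of $\iota_{w_m}$ to $W$ lies in the commutator subgroup of $\mathrm{Inn}\,W$, and hence in that of $\IA(W)$. Thus every $\pi_W$ kills the linearly independent classes of Theorem \ref{T-main}.
\end{proof}

For $n\geq 3$, the same two matrices also detect the elements used in Satoh's proof. After interchanging $x_2$ and $x_3$, these are the automorphisms $\sigma_m\in\K_n$ which send $x_3$ to $x_3w_m$ and fix the other generators.

\begin{pro}
For $n\geq 3$, the elements $\sigma_m$, $m\geq 2$, are linearly independent in the abelianization of $\K_n/(\K_n\cap\mathrm{Inn}\,F_n)$.
\end{pro}

\begin{proof}
Since $\varphi(x_3)=I$, we have $\varphi([g,x_3])=I$ for all $g\in F_n$. Hence $\Phi_{x_3}$ vanishes on $\K_n\cap\mathrm{Inn}\,F_n$. For the same reason, $\Phi_{x_3}(\sigma_m)=c(x_3w_mx_3^{-1})=c(w_m)$. By (\ref{eq-val}), these polynomials are linearly independent.
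\end{proof}

\end{document}
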